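\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{{\bf On the density of minimal equations of $p$-adic hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{case}{Case}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
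\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\length}{length}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that a form of degree $d$ in $n$ variables over $\Zp$ is a minimal equation of its hypersurface. For $d\ge 8$ and $n$ sufficiently large, we prove that this probability is not a rational function of $p$. In fact it agrees with any given rational function only on a set of primes of density zero. The obstruction is a cusp form, of weight $8$ and level $2$ or of weight $6$ and level $3$. We find it by expanding the probability as an alternating sum over configurations of lattices, and interpolating the terms of the expansion from large $n$ to $n=3$.
\end{abstract}

\section{Introduction}
Our aim is to decide whether the density of minimal equations of hypersurfaces over $\Qp$ is always a rational function of $p$. The theory of minimal equations in arbitrary dimension goes back to Koll\'ar~\cite{Ko}. Minimization algorithms are given by Cremona--Fisher--Stoll~\cite{CFS} for genus one models and by Elsenhans--Stoll~\cite{ES} for hypersurfaces. The relation with semistable reduction and Bruhat--Tits buildings is studied in~\cite{SW}, \cite{GO}.

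The basic local densities of arithmetic statistics are rational functions of $p$. A Weierstrass equation is minimal with probability $1-p^{-10}$, and every Kodaira type has a rational density~\cite{CS}. The same is true of the probability that a quadratic form is isotropic~\cite{BCFJK}, or that a cubic hypersurface of any dimension has a $\Qp$-point~\cite{BCF}, \cite{BK}. For all $n$ and $d$, the proportion of forms whose reduction is semistable in the sense of invariant theory is a polynomial in $p^{-1}$~\cite{CP}, and all such forms are minimal.

We show that the density of minimal forms does not follow this pattern. To our knowledge, its dependence on $p$ had not been determined for general $n$ and $d$. A comparable failure of uniformity for subgroup growth was found by du Sautoy~\cite{dS}.

\subsection{Minimal forms}
Let $F\in \Zp[x_1,\dots,x_n]$ be a form of degree $d$, and let $v$ be the $p$-adic valuation. We call $F$ \textit{minimal} if there are no $g\in \GL_n(\Qp)$ and $b\in \Z$ with
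\begin{align}\label{def:min}
p^{-b}F(gx)\in \Zp[x_1,\dots,x_n], \qquad nb>d\, v(\det g).
\end{align}
This is the condition called semistability in~\cite{Ko}. If $d\ge 2$ and $F$ defines a smooth hypersurface over $\Qp$, it says that the discriminant of $F$ has the least valuation among all the integral forms $p^{-b}F(gx)$. We denote by
$$\delta_{n,d}(p)\in [0,1]$$
the Haar measure of the set of minimal forms. For binary forms an elementary argument, recalled in Example~\ref{ex:binary}, gives
\begin{align}\label{binary}
\delta_{2,d}(p)=1-p^{-d-1}-(p+1)p^{-k(k+1)/2}(1-p^{k-d-1}),
\quad k=\lfloor d/2\rfloor+1.
\end{align}

\subsection{Forms in many variables}
Our main result says that no formula of this kind exists in general.

\begin{thm}\label{thm:main}
For every $d\ge 8$ there is $n_0(d)$ with the following property. If $n\ge n_0(d)$ and $\rho\in \Q(t)$, then the set of primes $p$ with
$$\delta_{n,d}(p)=\rho(p)$$
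has natural density zero.
\end{thm}

Thus the primes cannot be divided into finitely many classes, by congruences or in any other way, so that $\delta_{n,d}$ is a rational function on each class. The theorem does not decide the degrees $3\le d\le 7$. The bound $n_0(d)$ given by our proof is very large, so it also says nothing about small $n\ge 3$.

\subsection{Appearance of modular forms}
Theorem~\ref{thm:main} is deduced from two more precise statements. We set
$$c(n)=\binom{n+d-1}{d-1}.$$

\begin{thm}\label{thm:exp}
Fix $d\ge 3$. There are a finite set $I$, integer valued polynomials $h_\iota(n)$ and rational numbers $w_\iota(p)$ for $\iota\in I$, such that for every sufficiently large $n$,
\begin{align}\label{expansion}
\delta_{n,d}(p)=1+\sum_{\iota\in I}w_\iota(p)\,p^{-h_\iota(n)}+O\big(p^{-7c(n)/2}\big).
\end{align}
They have the following properties.

(i) The polynomials $h_\iota$ do not depend on $p$, their pairwise differences are non-constant, and $h_\iota(n)\le 3c(n)+O(n^{d-2})$ as $n\to\infty$.

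(ii) The numbers $w_\iota(p)$ do not depend on $n$. There are a non-zero $\Delta\in \Z[t]$ and an integer $B$, depending only on $d$, such that $\Delta(p)w_\iota(p)$ is an integer of size $O(p^B)$.
\end{thm}

Consider the newforms
$$f_2=q\prod_{m\ge 1}(1-q^m)^8(1-q^{2m})^8, \qquad
f_3=q\prod_{m\ge 1}(1-q^m)^6(1-q^{3m})^6,$$
which span $S_8(\Gamma_1(2))$ and $S_6(\Gamma_1(3))$ respectively. We write $a_p(f)$ for the coefficient of $q^p$ in $f$.

\begin{thm}\label{thm:mod}
Let $d\ge 8$. Set $(f,\kappa)=(f_2,8)$ if $3\nmid d$, and $(f,\kappa)=(f_3,6)$ if $3\mid d$. The data in Theorem~\ref{thm:exp} can be chosen so that, for some $\rho_\iota\in \Q(t)$,
\begin{align}\label{modular}
\sum_{\iota\in I}\rho_\iota(p)w_\iota(p)=\Pi(p)+a_p(f)+O(p^{\kappa/2-1}).
\end{align}
Here $\Pi\in\Q[t]$ depends only on $d$ and on $p$ modulo $3$.
\end{thm}

The expansion (\ref{expansion}) is proved only for large $n$. However its coefficients come from signed counts which are Laurent polynomials in $p^n$ for \textit{every} $n\ge 1$. We evaluate one such count at $n=3$, where it enumerates sets of nine points on a plane cubic subject to a torsion condition. Modular forms enter this enumeration as they do in the work of Birch~\cite{Bi}, Kaplan~\cite{Ka} and Kaplan--Petrow~\cite{KP}.

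\subsection{Notation and convention}
A lattice means a $\Zp$-lattice of full rank in $\Qp^n$. We set $\ind(g\Zp^n)=v(\det g)$. For a sublattice of $\Zp^n$, this is its colength. For a lattice $L$, let
$$R(L)=\mathrm{Sym}(L^{\vee})\subset \Qp[x_1,\dots,x_n], \qquad R=R(\Zp^n).$$
A form is \textit{integral on} $L$ if it lies in $R(L)$. A subscript $j$ on a graded module denotes its part of degree $j$, and $N_j(n)=\binom{n+j-1}{j}$ is the rank of $R_j$. The Haar measure is normalized so that $R_d$ has measure one. Note that $c(n)=dN_d(n)/n$, and that $c(n)$ and $N_{d-1}(n)$ are both asymptotic to $n^{d-1}/(d-1)!$.

Unless otherwise stated, $O(\cdot)$ refers to $p\to\infty$, and the implied constant may depend on $n$ and $d$.

\section{Configurations of lattices}
This section expresses $\delta_{n,d}(p)$, up to a small error, as an alternating sum over finite sets of lattices. We repeatedly use the following consequence of the theory of elementary divisors.

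\begin{lem}\label{lem:split}
Let $L^-\subset L^+$ be lattices such that $L^+/L^-$ is generated by $m\le n$ elements. Then $L^+$ has a basis whose last $n-m$ vectors span a submodule $Y\subset L^-$. In the corresponding coordinates, every lattice $L^-\subset L\subset L^+$ has the form $L'\oplus Y$ with $L'\subset \Qp^m$, and
$$R(L)=R(L')\otimes \Zp[x_{m+1},\dots,x_n].$$
\end{lem}

\subsection{Destabilizing pairs}
Let $L$ be a lattice and $b$ an integer with $nb>d\ind(L)$. We say that $(L,b)$ \textit{destabilizes} $F\in R_d$ if $p^{-b}F$ is integral on $L$. By (\ref{def:min}), a form is minimal if and only if no pair destabilizes it. The pairs $(L,b)$ and $(pL,b+d)$ destabilize the same forms.

\begin{exam}\label{ex:binary}
Let $n=2$, and let $F$ be primitive and not minimal. In a suitable basis, $F$ is destabilized by $(p^w\Zp\oplus\Zp,b)$ with $w\ge 1$ and $b>dw/2$. For $i\le d/2$, the coefficient of $x_1^ix_2^{d-i}$ then has valuation greater than $d/2-i$, hence at least $k-i$, where $k=\lfloor d/2\rfloor+1$. So we may take $(w,b)=(1,k)$. There are $p+1$ such pairs, and each destabilizes a set of primitive forms of measure $p^{-k(k+1)/2}(1-p^{k-d-1})$. These sets are disjoint, since the reduction of $F$ has at most one root of multiplicity $\ge k$. This proves (\ref{binary}).
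\end{exam}

From now on we assume $d\ge 3$, and normalize pairs by $0\le b<d$. Choose a basis $\epsilon_1,\dots,\epsilon_n$ of $\Zp^n$ such that $L$ is spanned by the vectors $p^{w_i}\epsilon_i$, and put
$$\xi_i=\frac{b}{d}-w_i, \qquad \|\xi\|=\sum_i|\xi_i|.$$
We call $\|\xi\|$ the \textit{size} of $(L,b)$. The inequality $nb>d\ind(L)$ means $\sum_i\xi_i>0$. In this basis, $(L,b)$ destabilizes $F$ if and only if the coefficient of each monomial $x^\alpha$ has valuation at least $\alpha\cdot\xi$. Hence the forms it destabilizes have measure $p^{-\gamma(\xi)}$, where
$$\gamma(\xi)=\sum_{|\alpha|=d}\max(\alpha\cdot\xi,0).$$

\begin{lem}\label{lem:cost}
We have $\gamma(\xi)\ge N_{d-1}(n)\|\xi\|/(4d+2)$.
\end{lem}
\begin{proof}
Put $N=N_{d-1}(n)$ and $\sigma=\sum_\alpha|\alpha\cdot\xi|$, and let $\bar\xi>0$ be the mean of the $\xi_i$. Since $\sum_\alpha\alpha\cdot\xi=c(n)n\bar\xi$ and $c(n)\ge N$, we have
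$$\gamma(\xi)\ge\sigma/2, \qquad \sigma\ge Nn\bar\xi.$$
For a multi-index $\beta$ of degree $d-1$, we have
$$|\xi_i-\xi_j|\le|\beta\cdot\xi+\xi_i|+|\beta\cdot\xi+\xi_j|.$$
We sum this over $\beta$, $i$ and $j$. A monomial of degree $d$ equals $x^\beta x_i$ for at most $d$ pairs $(\beta,i)$, so $N\sum_{i,j}|\xi_i-\xi_j|\le 2nd\sigma$. It follows that $N\sum_i|\xi_i-\bar\xi|\le 2d\sigma$. Therefore $N\|\xi\|\le(2d+1)\sigma$.
\end{proof}

\subsection{Exceptional forms}
For $F\in R_d$, let $\lL(F)$ be the set of lattices $L$ with $\ind(L)<0$ on which $F$ is integral. These correspond to the destabilizing pairs with $b=0$. For a set $S$ of lattices, put
$$\ell(S)=\length\Big(\Big(\Zp^n+\sum_{L\in S}L\Big)\Big/\Zp^n\Big).$$
Let $s=32d+16$. We call $F$ \textit{exceptional} if it is destabilized by a pair of size at least $s$, or if $\ell(\lL(F))\ge 4$.

\begin{lem}\label{lem:exc}
For sufficiently large $n$, the exceptional forms have measure $O(p^{-3n-7c(n)/2})$.
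\end{lem}
\begin{proof}
The vector $\xi\in(\frac1d\Z)^n$ determines $b$ and $w$. By the standard formula for the size of a Cartan double coset, the number of lattices with elementary divisors $w$ is at most
$$2^np^{\sum_{i<j}|w_i-w_j|}\le 2^np^{(n-1)\|\xi\|}.$$
Suppose that $N_{d-1}(n)\ge(8d+4)n$. For $\|\xi\|\ge s$, Lemma~\ref{lem:cost} gives $\gamma(\xi)\ge 4N_{d-1}(n)+n\|\xi\|$. So the pairs of size at least $s$ destabilize a set of measure at most
$$2^np^{-4N_{d-1}(n)}\sum_{\xi}p^{-\|\xi\|}=O\big(p^{-4N_{d-1}(n)}\big).$$

Any other exceptional form is integral on the members of a set $S$ with $\ell(S)\ge4$, consisting of at most four lattices of size less than $s$. There are $O(p^{4sn})$ such sets. Fix one, and let $L^+$ and $L^-$ be the sum and the intersection of $\Zp^n$ and the members of $S$. Then $L^+/L^-$ has length at most $4s$, and we apply Lemma~\ref{lem:split} with $m=4s$.

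The coefficient in $F$ of a monomial of degree $d-1$ in the last $n-m$ variables is a linear form in the first $m$ variables. It is integral on $\Zp^n$ and on each member of $S$, hence on $L^+$. These conditions are independent, and each has probability $p^{-\ell(S)}\le p^{-4}$. So the remaining exceptional forms have measure
$$O\big(p^{4sn-4N_{d-1}(n-4s)}\big).$$
As $d\ge3$, both estimates imply the asserted one for large $n$.
\end{proof}

\subsection{Inclusion-exclusion formula}
\begin{defi}
Let $\ell\in\{1,2,3\}$. A \textit{configuration of level} $\ell$ in $\Zp^n$ is a pair $(\Lambda,S)$, where $\Lambda\subset\Zp^n$ is a sublattice of colength $\ell$, and $S$ is a set of sublattices of $\Zp^n$ of colength less than $\ell$. We allow $\Zp^n\in S$. We attach to it the graded ring and the integers
$$M=R(\Lambda)\cap\bigcap_{L\in S}R(L)\supset R, \qquad D_j=\length(M_j/R_j).$$
\end{defi}
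We always have $D_0=0$. The equality $D_1=0$ means that $\Lambda$ and the members of $S$ generate $\Zp^n$. Since $p^3\Zp^n\subset\Lambda$, we also have
\begin{align}\label{Dbound}
0\le D_j\le 3jN_j(n).
\end{align}

\begin{prop}\label{prop:IE}
For sufficiently large $n$, we have
$$\delta_{n,d}(p)=1+\sum_{\ell=1}^3p^{-\ell c(n)}\sum_{(\Lambda,S)}(-1)^{|S|}p^{D_d}+O\big(p^{-7c(n)/2}\big).$$
The inner sum is over the configurations of level $\ell$ in $\Zp^n$ with $D_1=0$.
\end{prop}
\begin{proof}
Consider the finite sum
$$\nu(F)=\sum_{S\subset\lL(F),\ \ell(S)\le3}(-1)^{|S|}.$$
Suppose $n\ge ds$. A pair with $b\neq0$ has size at least $n/d\ge s$. Hence a non-exceptional $F$ is minimal if and only if $\lL(F)$ is empty. For such $F$, all subsets of $\lL(F)$ occur in the sum. So $\nu$ agrees with the characteristic function of the minimal forms outside the exceptional set.

Next we bound $\nu$ everywhere. Consider the partially ordered set of lattices $L^+\supset\Zp^n$ with quotient of length at most three. For each $L^+$, the sum of $(-1)^{|S|}$ over the sets $S\subset\lL(F)$ whose members lie in $L^+$ is $0$ or $1$. By M\"obius inversion, $|\nu(F)|$ is at most the number of chains in this partially ordered set, which is $O(p^{3n})$. Lemma~\ref{lem:exc} now gives
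$$\delta_{n,d}(p)=\int_{R_d}\nu(F)\,dF+O\big(p^{-7c(n)/2}\big).$$

We integrate term by term, and group the sets $S$ according to $L^+=\Zp^n+\sum_{L\in S}L$. The empty set is the only one with $\ell(S)=0$, and it contributes $1$. Suppose that $L^+/\Zp^n$ has length $\ell\ge1$. Then $R(L^+)_d$ has measure $p^{-\ell c(n)}$, and $(\Zp^n,S)$ is a configuration of level $\ell$ in $L^+$ with $D_1=0$. Its contribution is $(-1)^{|S|}p^{-\ell c(n)+D_d}$.

The total contribution of $L^+$ depends only on the isomorphism class of $L^+/\Zp^n$. By duality, $\Zp^n$ has as many superlattices as sublattices with a given quotient. We may therefore fix the larger lattice and vary the smaller one, which gives the formula.
\end{proof}

\section{Dependence on the number of variables}
We now show that the sums in Proposition~\ref{prop:IE} are built from Laurent polynomials in $p^n$, and prove Theorem~\ref{thm:exp}. Until that proof, $n\ge1$ is arbitrary.

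\subsection{Core of a configuration}
The \textit{core} of $(\Lambda,S)$ is the lattice $L^-=\Lambda\cap\bigcap_{L\in S}L$. It contains $p^3\Zp^n$. We define integers $e_j$ by
\begin{align}\label{def:e}
\sum_{j\ge0}e_jz^j=(1-z)^n\sum_{j\ge0}D_jz^j.
\end{align}
In particular $e_0=0$ and $e_1=D_1$.

\begin{lem}\label{lem:core}
The integers $e_j$ depend only on the finite group $A=\Zp^n/L^-$, together with its subgroups $\Lambda/L^-$ and $L/L^-$ for $L\in S$. They are bounded in terms of $j$ and $\length A$, uniformly in $p$.
\end{lem}
\begin{proof}
Let $m=\dim_{\Fp}A/pA$. By Lemma~\ref{lem:split}, we have $M=M'\otimes\Zp[x_{m+1},\dots,x_n]$, where $M'$ is the ring of a configuration in $\Zp^m$. Thus $M$ and $M'$ have the same series (\ref{def:e}). The configuration in $\Zp^m$ is the preimage of the given subgroups under a surjection $\Zp^m\to A$, and any two such surjections differ by an element of $\GL_m(\Zp)$. The bound follows from (\ref{Dbound}) for $M'$.
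\end{proof}

\subsection{Cancellation lemmas}
Fix $\ell$ and $\Lambda$, and let $U$ be the finite set of sublattices of $\Zp^n$ of colength less than $\ell$. We choose a total order on $U$. For $S\subset U$, write $M(S)$ for the ring of $(\Lambda,S)$, and define
$$\overline S=\{L\in U: M(S)_j\subset R(L)\text{ for all }j\le d\}.$$
This is a closure operator on subsets of $U$. The modules $M(S)_j$ for $j\le d$, and hence $e_1,\dots,e_d$, depend only on $\overline S$.

The next lemma is in the spirit of the boundedness theorem of Kazhdan--Polishchuk~\cite{KaP} for linear subspaces of a hypersurface.

\begin{lem}\label{lem:helly}
There is $B_1$, depending only on $d$, such that every $S\subset U$ has a subset $S'$ with $|S'|\le B_1$ and $\overline{S'}=\overline S$.
\end{lem}
\begin{proof}
We construct $S_j\subset S$, of cardinality bounded in terms of $j$, such that $M(S_j)$ and $M(S)$ agree in degrees $\le j$. Take $S_0=\emptyset$. Given $S_{j-1}$, its core has colength at most $3(|S_{j-1}|+1)$. By Lemma~\ref{lem:split},
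$$M(S_{j-1})=M'\otimes\Zp[x_{m+1},\dots,x_n], \qquad m\le3(|S_{j-1}|+1).$$
Hence
$$M(S_{j-1})_j=M'_j+R_1M(S_{j-1})_{j-1}=M'_j+R_1M(S)_{j-1}.$$
Both $R_1M(S)_{j-1}$ and $R_j$ lie in $M(S)_j$. So $M(S_{j-1})_j/M(S)_j$ is a quotient of $M'_j/\Zp[x_1,\dots,x_m]_j$, and has length at most $3jN_j(m)$. We obtain $S_j$ by adding at most this many members of $S$.
\end{proof}

\begin{lem}\label{lem:cancel}
Let $T\subset U$ be closed, and let $L^-\subset\Zp^n$ have colength greater than $B_2=9(B_1+1)$. Then $\sum(-1)^{|S|}=0$, where the sum is over the sets $S$ with core $L^-$ and $\overline S=T$.
\end{lem}
\begin{proof}
By induction on the closed set $T$, it is enough to prove the statement with the condition $\overline S=T$ replaced by $S\subset T$. We may assume that $L^-\supset p^3\Zp^n$.

Write $T=\overline{S'}$ with $|S'|\le B_1$. Apply Lemma~\ref{lem:split} to the core of $S'$, with $m\le3(B_1+1)$. We obtain $Y\subset\Lambda$ of corank $m$ and $M(S')=M'\otimes\Zp[x_{m+1},\dots,x_n]$. If $Y\subset L^-$, then $L^-$ would have colength at most $3m\le B_2$. So we can choose $y\in Y\setminus L^-$.

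Whether a form in $x_1,\dots,x_m$ is integral on $L$ depends only on the projection of $L$ to $\Qp^m$. Consequently $L\in T$ implies $L+\Zp y\in T$.

Let $S\subset T$ have core $L^-$. Since $y\in\Lambda\setminus L^-$, some member of $S$ does not contain $y$. Let $L_1$ be the first one. We add $L_1+\Zp y$ to $S$ if it is absent, and remove it if it is present. This changes neither $L_1$ nor the core, so it is an involution which reverses the sign $(-1)^{|S|}$.
\end{proof}

We also need Whitney's broken circuit argument~\cite{Wh}, in the following form.

\begin{lem}\label{lem:whitney}
Let $H=\sum_{j\le d}3jN_j(n)$. For any function $\phi$ on the closed subsets of $U$, we have
$$\Big|\sum_{S\subset U}(-1)^{|S|}\phi(\overline S)\Big|\le(|U|+1)^H\max|\phi|.$$
\end{lem}
\begin{proof}
Call $L\in U$ active for $S$ if it lies in the closure of $\{L'\in S:L'>L\}$. Adding or removing an active element changes neither $\overline S$ nor the set of active elements. So the sets having an active element cancel in pairs. If $S$ has no active element, add its members one at a time in decreasing order. Each step strictly decreases $\sum_{j\le d}D_j$, so $|S|\le H$ by (\ref{Dbound}).
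\end{proof}

\subsection{Expansion of $\delta_{n,d}(p)$}
For $\be\in\Z^{d-3}$, we set
$$W_{\ell,\be}(n)=\sum_{(\Lambda,S)}(-1)^{|S|}p^{ne_{d-1}+e_d},$$
where the sum is over the configurations of level $\ell$ in $\Zp^n$ with $e_1=0$ and $(e_2,\dots,e_{d-2})=\be$. By (\ref{def:e}), these configurations satisfy
\begin{align}\label{Dd}
D_d=\sum_{j=2}^{d-2}e_jN_{d-j}(n)+ne_{d-1}+e_d.
\end{align}

\begin{prop}\label{prop:poly}
There is $B_3$, depending only on $d$, such that $W_{\ell,\be}=0$ unless all entries of $\be$ have absolute value at most $B_3$, and such that
\begin{align}\label{laurent}
W_{\ell,\be}(n)=\sum_{|i|\le B_3}w_{\ell,\be,i}(p)\,p^{in}\qquad\text{for all }n\ge1.
\end{align}
The coefficients $w_{\ell,\be,i}(p)$ satisfy Theorem~\ref{thm:exp} (ii).
\end{prop}
\begin{proof}
By Lemma~\ref{lem:cancel}, we may restrict the sum to configurations whose core has colength at most $B_2$. For these, $e_1,\dots,e_d$ are bounded by Lemma~\ref{lem:core}.

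Fix a finite $\Zp$-module $A$ of length $a\le B_2$, and put $m=\dim A/pA$. For every $n\ge1$, including $n<m$, the number of sublattices of $\Zp^n$ with quotient isomorphic to $A$ is
$$\frac{p^{an}}{|\Aut A|}\prod_{i=0}^{m-1}(1-p^{i-n}).$$
This is a polynomial in $p^n$ of degree $a$. The configurations with such a sublattice as core correspond to systems of subgroups of $A$ of the prescribed colengths with zero intersection. By Lemma~\ref{lem:core}, their invariants $e_j$ do not depend on $n$. This proves (\ref{laurent}).

It remains to estimate the coefficients. Let $1\le n\le2B_3+1$. There are $O(p^{3n})$ choices of $\Lambda$, we have $|U|=O(p^{2n})$, and the exponents $ne_{d-1}+e_d$ are bounded. By Lemma~\ref{lem:whitney}, there is $B_4$ depending only on $d$ such that
$$W_{\ell,\be}(n)\in p^{-B_4}\Z, \qquad W_{\ell,\be}(n)=O(p^{B_4}).$$
After multiplication by $p^{B_3n}$, the equations (\ref{laurent}) for these $n$ form a Vandermonde system with nodes $p,p^2,\dots,p^{2B_3+1}$. Cramer's rule gives the required $\Delta$ and $B$.
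\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $I$ be the set of triples $(\ell,\be,i)$ with $1\le\ell\le3$ and all the other entries of absolute value at most $B_3$. Put
$$h_{\ell,\be,i}(n)=\ell c(n)-\sum_{j=2}^{d-2}e_jN_{d-j}(n)-in.$$
Then (\ref{expansion}) follows from Proposition~\ref{prop:IE}, (\ref{Dd}) and (\ref{laurent}). The polynomials $c(n),N_{d-2}(n),\dots,N_2(n),n$ have the distinct positive degrees $d-1,\dots,1$, which gives (i).
\end{proof}

\section{Computation in three variables}
Throughout this section $n=\ell=3$. We determine the configurations satisfying
\begin{align}\label{profile}
(D_1,\dots,D_6)=(0,0,1,6,12,20),
\end{align}
compute all their invariants $D_j$, and count them.

\subsection{Sublattices of small colength}
A sublattice $L\subset\Zp^3$ has \textit{type} $w=(w_1,w_2,w_3)$ if it is spanned by $p^{w_i}\epsilon_i$ for a basis $\epsilon_i$ of $\Zp^3$. Its \textit{center} is the linear subspace of $\PP^2_{\Fp}$ defined by its image in $\Fp^3$. For a form $G\in R$, let $\overline G$ be its reduction modulo $p$.

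In the above basis, $p^{-a}G$ is integral on $L$ if and only if the coefficient of each $x^\alpha$ in $G$ has valuation at least $a-\alpha\cdot w$. Apart from $\Zp^3$ itself, the following lattices can occur in a configuration.
\begin{itemize}
\item Type $(b,0,0)$ with $1\le b\le3$, where $b=3$ occurs only for $\Lambda$. The center is the line $x_1=0$. If $p^{-a}G$ is integral, then $x_1^{\lceil a/b\rceil}$ divides $\overline G$. For $b\ge2$, the form $p^{-2}G$ is integral if and only if $G\in(x_1,p^2)$.
\item Type $(1,1,0)$. The center is a point $y$, and the lattice is the preimage $L_y$ of the corresponding line in $\Fp^3$. The form $p^{-a}G$ is integral if and only if $G\in\mathfrak m_y^a$, where $\mathfrak m_y=(p,x_1,x_2)$.
\item Type $(2,1,0)$, only for $\Lambda$. The center is a point $y$, and $\Lambda\subset L_y$. The form $p^{-2}G$ is integral if and only if $G\in(p^2,px_2,x_2^2,x_1)$.
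\item Type $(1,1,1)$, that is $\Lambda=p\Zp^3$. The center is empty.
\end{itemize}
For $a\ge1$, define the homogeneous ideal
$$J_a=\{\overline G:G\in R,\ p^{-a}G\in M\}\subset\Fp[x_1,x_2,x_3].$$
We have $J_1\supset J_2\supset\cdots$. Filtering $M_j$ by the submodules $M_j\cap p^{-a}R_j$ gives
\begin{align}\label{DJ}
D_j=\sum_{a\ge1}\dim(J_a)_j.
\end{align}
Let $Z\subset\PP^2$ be the union of the centers of $\Lambda$ and of the members of $S$. In positive degrees, $J_1$ is the ideal $I(Z)$.

\subsection{Reduction to nine points}
\begin{lem}\label{lem:nine}
Suppose that (\ref{profile}) holds. Then $Z$ consists of nine points, $S=\{L_y:y\in Z\}$, and $\Lambda\subset L_y$ for some $y\in Z$.
\end{lem}
\begin{proof}
By (\ref{DJ}), the set $Z$ lies on no conic and on a unique cubic $C$, and $(J_2)_3=0$. Write $Z$ as the union of $t\le3$ distinct lines $u_1,\dots,u_t$ and a finite set $Z'$ disjoint from them. We use the same letter for a curve and its equation, so $J_1=u_1\cdots u_tI(Z')$.

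For every $y\in Z'$, except possibly the center of $\Lambda$, we have $L_y\in S$. The elements of $J_a$ have multiplicity at least $a$ at these points. We distinguish four cases.

\begin{case}
$t=3$. Here $C=u_1u_2u_3$, the set $Z'$ is empty, and $\dim(J_1)_4=3$. At least two of the lines are centers of members of $S$. An element of $J_3$ is divisible by the squares of these two lines and by the third line, so $(J_3)_4=0$. As $D_4=6$, the space $(J_2)_4$ consists of all the linear multiples of $C$. In particular no lattice of type $(1,0,0)$ occurs.

Therefore there are lifts $\widetilde u_i\in R_1$ of $u_i$ such that $p^{-2}G\in M$ implies $G\in(\widetilde u_i,p^2)$ for each $i$. For $i\ne j$, the form $\widetilde u_i$ is not a zero divisor modulo $(\widetilde u_j,p^2)$. Hence such a $G$ is divisible modulo $p^2$ by $\widetilde C=\widetilde u_1\widetilde u_2\widetilde u_3$. It follows that every linear form over $\Fp$ has a lift $u\in R_1$ with $p^{-2}\widetilde Cu\in M$.

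Let $L\ne p\Zp^3$ be a lattice of the configuration, and take $\overline u$ not vanishing identically on its center. Then $u$ is primitive on $L$, so $p^{-2}\widetilde C$ is integral on $L$ by Gauss's lemma. It is also integral on $p\Zp^3$. Thus $C\in(J_2)_3$, a contradiction.
\end{case}

\begin{case}
$t=2$. The set $Z'$ spans a line $u_3$, and $C=u_1u_2u_3$. We have $\dim(J_1)_4\le4$, with equality only if $|Z'|=2$. Take $y\in Z'$ with $L_y\in S$. An element of $(J_a)_4$ is $u_1u_2$ times a conic which contains $Z'$ and has multiplicity at least $a$ at $y$. Hence
$$(J_3)_4=0, \qquad (J_2)_4\subset C\cdot I(y)_1.$$
Now $D_4=6$ forces $|Z'|=2$ and $(J_2)_4=C\cdot I(y)_1$. Then $\dim(J_1)_5=8$, and $(J_2)_5$ contains the five dimensional space $C\cdot I(y)_2$. This contradicts $D_5=12$.
\end{case}

\begin{case}
$t=1$. The set $Z'$ lies on a unique conic. So $|Z'|\ge5$ and $\dim(J_1)_4\le5$, and therefore $(J_2)_4\ne0$. We obtain a cubic which is singular at all points of $Z'$ but at most one. Having at least four singular points, it is non-reduced, and its singular locus is a line. Then $Z'$ lies in the union of a line and a point, hence on a pencil of conics. This is a contradiction.
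\end{case}

\begin{case}
$t=0$. The finite set $Z$ imposes nine conditions on cubics. Suppose that $(J_2)_4$ contains a non-zero quartic. It contains $Z$ and has at least eight singular points, so it is non-reduced. Since $Z$ lies on no conic, the quartic is a double line together with a reduced conic. Its singular locus consists of the line and at most one more point. So $Z$ lies in the union of a line and two points, hence on a conic, which is impossible.

Thus $(J_2)_4=0$, and $Z$ imposes $15-6=9$ conditions on quartics. The Hilbert function of a finite set increases strictly until it reaches the cardinality, so $|Z|=9$.
\end{case}

Only the last case occurs. Suppose finally that $L_y\notin S$ for some $y\in Z$. Then $\Lambda$ has type $(2,1,0)$ and center $y$, and $|S|=8$. By the list above, $(M_6\cap p^{-2}R_6)/R_6$ is isomorphic to the kernel of a map from $R_6/p^2R_6$ to a module of length $8\cdot4+3=35$. This gives $D_6\ge56-35=21$, contrary to (\ref{profile}).
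\end{proof}

For a set $Z\subset\PP^2(\Fp)$ of nine points, the number of $\Lambda$ as in Lemma~\ref{lem:nine} is
\begin{align}\label{Lambda}
9p^2+9p+1.
\end{align}
Indeed, each $L_y$ has $p^2+p+1$ sublattices of index $p$, and $L_y\cap L_{y'}=p\Zp^3$ for $y\ne y'$. All these configurations have the same ring $M=\bigcap_{y\in Z}R(L_y)$. We write $D_j(Z)$ for their invariants.

\subsection{Computation of $D_j(Z)$}
\begin{defi}
Let $C$ be a reduced plane cubic over $\Fp$. A set $Z\subset C(\Fp)$ of nine smooth points is \textit{balanced} if every geometric component $\Gamma$ of $C$ contains exactly $3\deg\Gamma$ of them. In this case we put
$$\eta(C,Z)=\oO_C(3)(-Z)\in\Pic^0(C)(\Fp),$$
where $\Pic^0(C)$ parametrizes line bundles of degree zero on every component.
\end{defi}
The order of this class governs the classical Halphen pencils (see~\cite{CD}). We include the short arguments that we need. Put
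$$D_j^0=\sum_{a=1}^{\lfloor j/3\rfloor}\left(\binom{j+2}{2}-9\binom{a+1}{2}\right).$$
The values $D^0_1,\dots,D_6^0$ are those in (\ref{profile}).

\begin{prop}\label{prop:Dj}
(i) Let $Z$ be balanced on $C$, and let $r$ be the order of $\eta(C,Z)$. Then
$$D_j(Z)=\begin{cases}D_j^0,&3\nmid j,\\ D_j^0+\lfloor j/(3r)\rfloor,&3\mid j.\end{cases}$$
If $r\ge2$, then $C$ is the only cubic through $Z$.

(ii) A set $Z\subset\PP^2(\Fp)$ of nine points satisfies (\ref{profile}) if and only if it is balanced on a cubic $C$ and $\eta(C,Z)$ has order at least three.
\end{prop}
\begin{proof}
Let $X$ be the blow-up of $\PP^2$ at $Z$, over $\overline{\mathbb F}_p$. Denote by $H$ the class of a line and by $\eE$ the sum of the exceptional curves, so that $-K=3H-\eE$. For $j\ge a\ge0$, let $Q_{a,j}$ be the cokernel of
$$R_j/p^aR_j\longrightarrow\bigoplus_{y\in Z}(R/\mathfrak m_y^a)_j.$$
The kernel is isomorphic to $(M_j\cap p^{-a}R_j)/R_j$, and the target has length $9\binom{a+2}{3}$. Taking $a=\lfloor j/3\rfloor$, we obtain
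\begin{align}\label{DQ}
D_j(Z)=D_j^0+\length Q_{\lfloor j/3\rfloor,j}+\sum_{a>j/3}\dim(J_a)_j.
\end{align}
Multiplication by $p$ embeds $R/\mathfrak m_y^{a-1}$ into $R/\mathfrak m_y^a$, with cokernel the coordinate ring of the point $y$ with multiplicity $a$ over $\Fp$. Hence there is an exact sequence
\begin{align}\label{snake}
Q_{a-1,j}\longrightarrow Q_{a,j}\longrightarrow\overline Q_{a,j}\longrightarrow0, \qquad
\dim_{\Fp}\overline Q_{a,j}=h^1(X,jH-a\eE).
\end{align}

(i) The strict transform of $C$ is an anticanonical divisor isomorphic to $C$. Each of its components has degree zero against $K$, so $-K$ is nef. If $3a>j$, then $-K\cdot(jH-a\eE)<0$, and therefore $(J_a)_j=0$. Writing $\eta=\eta(C,Z)$, we have exact sequences
$$0\to\oO_X(bH-(a-1)K)\to\oO_X(bH-aK)\to\oO_C(b)\otimes\eta^a\to0.$$
If $b\ge1$, the last term has positive degree on every component. Since $\omega_C$ is trivial, it has no $H^1$. By induction on $a$, we get $H^1(X,jH-a\eE)=0$ for $j>3a$. By (\ref{snake}), it follows that $Q_{a,j}=0$ for $j>3a$, and that
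$$\length Q_{a,3a}=h^1(-aK)=h^0(-aK)-1.$$

Now take $b=0$. A non-trivial element of $\Pic^0(C)$ has no cohomology. Hence $h^0(-aK)=1$ and $h^1(-aK)=0$ for $0\le a<r$, while $h^0(-rK)=2$. The same sequences give $h^0(-aK)\le1+\lfloor a/r\rfloor$ for all $a$. Monomials in two independent sections of $-rK$, multiplied by a power of the equation of $C$, show that equality holds. Substitution in (\ref{DQ}) proves (i).

(ii) One implication follows from (i). Suppose conversely that (\ref{profile}) holds, and let $C$ be the cubic through $Z$. By (\ref{DQ}) and (\ref{snake}) with $j=6$, we have $H^1(X,-2K)=0$.

We claim that $-K$ is nef. Otherwise there is an irreducible curve $\Gamma$ with $-K\cdot\Gamma<0$. It is the strict transform of a component of $C$. This component is a line, a smooth conic, or a cubic whose singular point is in $Z$. In each case $\Gamma\cong\PP^1$, and $H^1(\Gamma,-2K)\ne0$ as $-2K\cdot\Gamma\le-2$. Moreover $H^2(X,-2K-\Gamma)=0$ by Serre duality, since $H\cdot(3K+\Gamma)<0$. So $H^1(X,-2K)$ surjects onto $H^1(\Gamma,-2K)$, a contradiction.

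As $-K$ is nef and $K^2=0$, every component of the anticanonical divisor defined by $C$ has degree zero against $K$. No exceptional curve can be such a component, so $C$ is smooth along $Z$. Each component $\Gamma$ of $C$ then contains exactly $3\deg\Gamma$ points of $Z$. In particular $C$ is reduced and $Z$ is balanced. Finally $r\ge3$ by (i), since $D_6(Z)=D_6^0$.
\end{proof}

\subsection{Counting balanced sets}
Let $p\ge5$. Denote by $\Theta_{\ge3}(p)$ and $\Theta_3(p)$ the numbers of pairs $(C,Z)$, with $Z$ balanced on $C$, for which $\eta(C,Z)$ has order at least three and exactly three, respectively. By Proposition~\ref{prop:Dj} (i), such a pair is determined by $Z$. Sets of nine points with trivial $\eta$, which are complete intersections, are studied by Kaplan--Matei~\cite{KM}.

We recall the trace formula in the form we use. For an elliptic curve $E$ over $\Fp$ with Frobenius eigenvalues $\alpha,\bar\alpha$, put $U_j(E)=\sum_{i=0}^j\alpha^i\bar\alpha^{j-i}$.

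\begin{thm}[\cite{De1}, \cite{De2}; see also \cite{KP}]\label{thm:trace}
Let $r\in\{1,2,3\}$ and $j\ge0$. Let $(E,P)$ run over the isomorphism classes of elliptic curves over $\Fp$ with a rational point of exact order $r$. Then
$$\sum_{(E,P)}\frac{U_j(E)}{|\Aut(E,P)|}=\gamma_{r,j}+
\begin{cases}p,&j=0,\\-\Tr\big(T_p\mid S_{j+2}(\Gamma_1(r))\big),&j\ge1,\end{cases}$$
where $\gamma_{r,j}$ depends on $p$ only through its class modulo $3$. The trace is $O(p^{(j+1)/2})$.
\end{thm}
The spaces $S_\kappa(\Gamma_1(r))$ vanish for $\kappa<12$, $\kappa<8$ and $\kappa<6$ when $r=1$, $2$ and $3$, respectively.

\begin{prop}\label{prop:count}
There are $\Pi_1,\Pi_2\in\Q[t]$, depending only on $p$ modulo $3$, such that
\begin{align*}
\Theta_{\ge3}(p)&=\Pi_1(p)+\frac{28}{9!}\,p^{10}a_p(f_2)+O(p^{13}),\\
\Theta_3(p)&=\Pi_2(p)-\frac{70}{9!}\,p^{12}a_p(f_3)+O(p^{14}).
\end{align*}
\end{prop}
\begin{proof}
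A cubic $C$ can carry a balanced set only if all its geometric components are defined over $\Fp$. Fix such a cubic, and put $m=|\Pic^0(C)(\Fp)|$. By the group law on a reduced cubic, the smooth rational points of $C$ on each component form a torsor under $\Pic^0(C)(\Fp)$. So the number of balanced sets on $C$ is
$$b(C)=\prod_\Gamma\binom{m}{3\deg\Gamma}.$$

We claim that each value of $\eta$ is taken $b(C)/m+O(p^3)$ times. Order the nine points, and apply inclusion-exclusion to their coincidences, as in~\cite{LW}. A coincidence pattern with blocks of sizes $\lambda_1,\dots,\lambda_k$ contributes the number of solutions of an equation $\sum\lambda_iy_i=y$ in $\Pic^0(C)(\Fp)$. If $\gcd(\lambda_i)=1$, this number is $m^{k-1}$ for every $y$. Otherwise the greatest common divisor is $3$ or $9$, so $k\le3$ and the contribution is $O(p^3)$. This proves the claim.

There are $O(p^9)$ cubics, each with a bounded number of classes of order at most three. So the number of pairs $(C,Z)$ with $\eta$ of exact order $r\le3$ is
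\begin{align}\label{orderr}
\sum_C\frac{b(C)}{m}\cdot\#\{\eta\in\Pic^0(C)(\Fp)\text{ of order }r\}+O(p^{12}).
\end{align}

Consider first the singular cubics. The group $\Pic^0(C)$ is a split torus, the additive group or a non-split torus. Its group of rational points is cyclic of order $p-1$, $p$ or $p+1$ accordingly. The number of singular cubics with given degrees of components and given $\Pic^0(C)$ is a polynomial in $p$. For irreducible cubics one chooses the singular point, the tangent cone and a binary cubic prime to it. For reducible cubics one chooses a smooth conic and a secant, tangent or external line, or three lines which are or are not concurrent. Hence the singular cubics contribute, to $\sum_Cb(C)$ and to the sum in (\ref{orderr}), polynomials depending only on $p$ modulo $3$.

Next consider the smooth cubics. A genus one curve over $\Fp$ is isomorphic to its Jacobian $E$. It has $m=|E(\Fp)|$ line bundles of degree three and $m|\Aut E|$ automorphisms. So exactly $|\PGL_3(\Fp)|/|\Aut E|$ smooth plane cubics have Jacobian $E$.

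As $m=p+1-U_1(E)$, the number $\binom m9$ is a combination of $U_0(E),\dots,U_9(E)$ with coefficients in $\Q[p]$. By Theorem~\ref{thm:trace} with $r=1$, the smooth cubics contribute a polynomial to $\sum_Cb(C)$. Their contribution to (\ref{orderr}) is
\begin{align}\label{smooth}
\frac{|\PGL_3(\Fp)|}{9!}\sum_{(E,P)}\frac{(m-1)(m-2)\cdots(m-8)}{|\Aut(E,P)|}.
\end{align}
Using $U_1U_j=U_{j+1}+pU_{j-1}$, we can write
$$(m-1)\cdots(m-8)=\sum_{j=0}^8b_j(p)U_j(E),$$
where $b_j\in\Z[t]$ has leading term $(-1)^j\binom8jt^{8-j}$. Also $|\PGL_3(\Fp)|$ is a monic polynomial in $p$ of degree eight. Therefore the cusp forms of weight $j+2$ contribute $O(p^{(33-j)/2})$ to (\ref{smooth}).

For $r=1$ there are no such forms. For $r=2$ the first occurs at $j=6$, and for $r=3$ at $j=4$. So, up to a polynomial depending only on $p$ modulo $3$, the expression (\ref{smooth}) equals
$$0, \qquad -\frac{28}{9!}p^{10}a_p(f_2)+O(p^{13}), \qquad -\frac{70}{9!}p^{12}a_p(f_3)+O(p^{14})$$
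for $r=1,2,3$ respectively. The case $r=3$ gives $\Theta_3(p)$. Subtracting the cases $r=1,2$ from $\sum_Cb(C)$ gives $\Theta_{\ge3}(p)$.
\end{proof}

\section{Non-rationality property}
It remains to combine the two preceding sections. We assume $d\ge8$, and use the coefficients $w_\iota=w_{\ell,\be,i}$ of Proposition~\ref{prop:poly}.

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Consider the configurations of level three in $\Zp^3$ satisfying (\ref{profile}). If $3\mid d$ and $d\ge12$, we impose the further condition $D_9=D_9^0+1$. Let
$$\Omega(p)=\sum(-1)^{|S|}p^{D_d}$$
be the sum over these configurations.

The conditions involve only $D_1,\dots,D_{d-2}$. By (\ref{def:e}), they say that $e_1=0$ and that $\be$ lies in a set independent of $p$. By (\ref{Dd}) and Proposition~\ref{prop:poly} with $n=3$, the number $\Omega(p)$ is a fixed linear combination of the $w_\iota(p)$, with coefficients that are powers of $p$.

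On the other hand, Lemma~\ref{lem:nine}, (\ref{Lambda}) and Proposition~\ref{prop:Dj} give
$$\Omega(p)=-(9p^2+9p+1)\,p^{D_d^0}\cdot
\begin{cases}
\Theta_{\ge3}(p),&3\nmid d,\\
\Theta_{\ge3}(p)+(p-1)\Theta_3(p),&d=9,\\
p^{\lfloor d/9\rfloor}\Theta_3(p),&3\mid d,\ d\ge12.
\end{cases}$$
We apply Proposition~\ref{prop:count}. In the case $d=9$, the last factor is a polynomial plus $-\frac{70}{9!}p^{13}a_p(f_3)+O(p^{15})$. In each case, division by a fixed rational function of $p$ yields (\ref{modular}).
\end{proof}

The next lemma separates the terms of an expansion whose exponents are far apart.

\begin{lem}\label{lem:sep}
Let $\mathcal P$ be an infinite set of primes and $\rho\in\Q(t)$. Let $B\ge0$ and $h_1<\dots<h_k$ be integers with $h_{i+1}-h_i>B$. Suppose that, for $p\in\mathcal P$,
$$\rho(p)=\sum_{i=1}^km_i(p)p^{-h_i}+O(p^{-h_k-1}),$$
where the $m_i(p)$ are integers of size $O(p^B)$. Then each $m_i$ agrees with a polynomial in $\Q[t]$ at all sufficiently large $p\in\mathcal P$.
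\end{lem}
\begin{proof}
Let $\Pi\in\Q[t]$ be the polynomial part of $t^{h_1}\rho(t)$. Then $m_1(p)-\Pi(p)=O(p^{-1})$. This difference has bounded denominator, so it vanishes for large $p\in\mathcal P$. Replace $\rho$ by $\rho-t^{-h_1}\Pi$ and use induction on $k$.
\end{proof}

We also use the Sato--Tate theorem~\cite{BLGHT}. For a newform $f$ of weight $\kappa\ge2$ with trivial character and without complex multiplication, it states that the numbers $a_p(f)/p^{(\kappa-1)/2}$ are equidistributed in $[-2,2]$ for the measure $\frac1{2\pi}\sqrt{4-x^2}\,dx$. The forms $f_2$ and $f_3$ have prime level and trivial character, so they do not have complex multiplication.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:exp} (i), we can choose $n_0(d)$ so that, for $n\ge n_0(d)$, the expansion (\ref{expansion}) holds and
$$|h_\iota(n)-h_{\iota'}(n)|>B\quad(\iota\ne\iota'), \qquad
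h_\iota(n)+1+\deg\Delta\le\tfrac72c(n).$$
Fix such an $n$, and let $\mathcal P$ be the set of primes with $\delta_{n,d}(p)=\rho(p)$. It is enough to treat the intersection of $\mathcal P$ with one residue class modulo $3$, and we may assume that this intersection is infinite. We denote it again by $\mathcal P$.

Apply Lemma~\ref{lem:sep} to $\Delta\cdot(\rho-1)$ and the integers $\Delta(p)w_\iota(p)$. It shows that each $w_\iota$ agrees with a rational function at the large primes in $\mathcal P$. By Theorem~\ref{thm:mod}, there is then $\rho'\in\Q(t)$ with
$$a_p(f)=\rho'(p)+O(p^{\kappa/2-1}), \qquad p\in\mathcal P.$$
Deligne's bound $|a_p(f)|\le2p^{(\kappa-1)/2}$ shows that the order of growth of $\rho'$ at infinity is at most $(\kappa-1)/2$. Unless $\rho'=0$, this order is an integer, so it is at most $\kappa/2-1$. Hence $a_p(f)/p^{(\kappa-1)/2}$ tends to zero along $\mathcal P$. The Sato--Tate measure has no atom at zero, so $\mathcal P$ has natural density zero.
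\end{proof}

\begin{thebibliography}{99}

\bibitem{BLGHT}
T.~Barnet-Lamb, D.~Geraghty, M.~Harris and R.~Taylor, A family of Calabi--Yau varieties and potential automorphy II, \textit{Publ. Res. Inst. Math. Sci.} 47 (2011).

\bibitem{BK}
L.~Beneish and C.~Keyes, How often does a cubic hypersurface have a rational point?, preprint (2024).

\bibitem{BCF}
M.~Bhargava, J.~Cremona and T.~Fisher, The proportion of plane cubic curves over $\Q$ that everywhere locally have a point, \textit{Int. J. Number Theory} 12 (2016).

\bibitem{BCFJK}
M.~Bhargava, J.~Cremona, T.~Fisher, N.~Jones and J.~Keating, What is the probability that a random integral quadratic form in $n$ variables has an integral zero?, \textit{Int. Math. Res. Not.} (2016).

\bibitem{Bi}
B.~Birch, How the number of points of an elliptic curve over a fixed prime field varies, \textit{J. London Math. Soc.} 43 (1968).

\bibitem{CD}
S.~Cantat and I.~Dolgachev, Rational surfaces with a large group of automorphisms, \textit{J. Amer. Math. Soc.} 25 (2012).

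\bibitem{CP}
M.~Clarke and A.~Premet, The Hesselink stratification of nullcones and base change, \textit{Invent. Math.} 191 (2013).

\bibitem{CFS}
J.~Cremona, T.~Fisher and M.~Stoll, Minimisation and reduction of 2-, 3- and 4-coverings of elliptic curves, \textit{Algebra Number Theory} 4 (2010).

\bibitem{CS}
J.~Cremona and M.~Sadek, Local and global densities for Weierstrass models of elliptic curves, \textit{Math. Res. Lett.} 30 (2023).

\bibitem{De1}
P.~Deligne, Formes modulaires et repr\'esentations $\ell$-adiques, \textit{S\'eminaire Bourbaki}, expos\'e 355 (1969).

\bibitem{De2}
P.~Deligne, La conjecture de Weil I, \textit{Publ. Math. IH\'ES} 43 (1974).

\bibitem{dS}
M.~du Sautoy, A nilpotent group and its elliptic curve: non-uniformity of local zeta functions of groups, \textit{Israel J. Math.} 126 (2001).

\bibitem{ES}
A.-S.~Elsenhans and M.~Stoll, Minimization of hypersurfaces, \textit{Math. Comp.} 93 (2024).

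\bibitem{GO}
R.~Gotou and Y.~Okuyama, Semistable reductions and minimalities of invariants for group scheme actions on projective schemes, arXiv:2604.25659.

\bibitem{Ka}
N.~Kaplan, Weight enumerators of Reed--Muller codes from cubic curves and their duals, \textit{Contemp. Math.} 722 (2019).

\bibitem{KM}
N.~Kaplan and V.~Matei, Counting plane cubic curves over finite fields with a prescribed number of rational intersection points, \textit{Eur. J. Math.} 7 (2021).

\bibitem{KP}
N.~Kaplan and I.~Petrow, Elliptic curves over a finite field and the trace formula, \textit{Proc. London Math. Soc.} 115 (2017).

\bibitem{KaP}
D.~Kazhdan and A.~Polishchuk, Linear subspaces of minimal codimension in hypersurfaces, \textit{Math. Res. Lett.} 30 (2023).

\bibitem{Ko}
J.~Koll\'ar, Polynomials with integral coefficients, equivalent to a given polynomial, \textit{Electron. Res. Announc. Amer. Math. Soc.} 3 (1997).

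\bibitem{LW}
J.~Li and D.~Wan, A new sieve for distinct coordinate counting, \textit{Sci. China Math.} 53 (2010).

\bibitem{SW}
K.~Stern and S.~Wewers, Models of hypersurfaces and Bruhat--Tits buildings, arXiv:2501.02638.

\bibitem{Wh}
H.~Whitney, A logical expansion in mathematics, \textit{Bull. Amer. Math. Soc.} 38 (1932).

\end{thebibliography}
\end{document}
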